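\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\Si}{\Sigma}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\De}{\Delta}
\newcommand{\de}{\delta}
\newcommand{\te}{\theta}
\newcommand{\ka}{\kappa}
\newcommand{\ve}{\varepsilon}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[A short proof of quantitative symmetry]{A short proof of quantitative symmetry \\ in a mixed Serrin-type problem}
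\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the torsion equation in a subdomain of a half-ball, with a Steklov condition on the spherical part of the boundary and a Dirichlet condition on the remaining part $\Si$. R.~Magnanini and G.~Poggesi showed that $\Si$ is uniformly close to a sphere when the normal derivative of the solution is close to a constant in $L^1(\Si)$. We derive their four stability estimates from one elementary argument. Their integral identity is obtained from the divergence of a single vector field, and Taylor's formula takes the place of weighted Hardy-Poincar\'e and interpolation inequalities. In the plane, the exponent of the general estimate improves from $1/(3+2\eta)$, $\eta>0$, to $1/3$.
\end{abstract}

\maketitle

\section{Introduction}

For $N\ge2$, write $B$ for the open unit ball of $\RR^N$, $S$ for its boundary, and $B_+$ for the half of $B$ where $x_N>0$. Let $\Om$ be a domain properly contained in $B_+$. We suppose that its boundary $\Ga$ splits into three disjoint pieces: a smooth hypersurface $\Si=\Ga\cap B$, a relatively open subset $T$ of $S$, and an $(N-2)$-dimensional submanifold $\La=\ol\Si\cap\ol T$ of $S$. With $\nu$ denoting the exterior unit normal, so that $\nu(x)=x$ on $T$, we are concerned with the problem
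\begin{equation}\label{problem}
\De u=N \ \text{ in } \Om,\qquad u=0 \ \text{ on } \Si,\qquad u_\nu=u \ \text{ on } T.
\end{equation}
The solution is smooth in $\ol\Om\setminus\La$. Following \cite{GX,MP}, we always assume that $u\in W^{1,\infty}(\Om)\cap W^{2,2}(\Om)$, and we let $L$ be a bound for its Lipschitz constant on $\ol\Om$.

J.~Guo and C.~Xia \cite{GX} proved an analogue for \eqref{problem} of the theorem of Serrin and Weinberger \cite{Se,We}: if $u_\nu$ equals a constant $R$ on $\Si$, then $\Si$ is a spherical cap orthogonal to $S$. R.~Magnanini and G.~Poggesi \cite{MP} made this result quantitative. They set
\begin{equation}\label{center}
z=\frac1{|\Om|}\left\{\int_\Om x\,dx-\int_T u(x)\,x\,dS_x\right\},
\end{equation}
$$
\rho_e=\max_{x\in\ol\Si}|x-z|,\qquad \rho_i=\min_{x\in\ol\Si}|x-z|,
$$
and bounded $\rho_e-\rho_i$ in terms of the deviation
$$
\ve=\int_\Si|u_\nu^2-R^2|\,dS_x .
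$$
In \cite{MP}, $R=N\int_\Om x_N\,dx\big/\!\int_\Si x_N\,dS_x$. Here, $R$ may be any real number.

The purpose of this note is to give a short, self-contained proof of their estimates. As in \cite{MP}, the domain $\Om$ is always assumed to satisfy the $(\te,a)$-uniform interior cone condition, which we recall in Section \ref{sec:HL}. The rate of stability depends on two optional assumptions:
\begin{itemize}
\item[(A)] $x_N\ge m$ on $\ol\Om$, for some $m>0$;
\item[(B)] $\Om$ satisfies the strong $r_i$-uniform interior sphere condition relative to $B_+$ (see Section \ref{sec:weight}).
\end{itemize}
The logarithmic expressions below are understood to vanish when $\ve=0$.

\begin{thm}[One additional assumption]\label{thm:one}
If either {\rm(A)} or {\rm(B)} holds, then
$$
\rho_e-\rho_i\le c\begin{cases}
\ve^{1/2}\max\{\log(\ve^{-1/2}),1\} & \text{for } N=2,\\
\ve^{1/N} & \text{for } N\ge3,
\end{cases}
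$$
with $c=c(N,\te,a,L,m)$ or $c=c(N,\te,a,L,r_i)$, respectively.
\end{thm}

\begin{thm}[Both additional assumptions]\label{thm:both}
If {\rm(A)} and {\rm(B)} hold, then
$$
\rho_e-\rho_i\le c\begin{cases}
\ve^{1/2} & \text{for } N=2,\\
\ve^{1/2}\max\{\log(\ve^{-1/2}),1\} & \text{for } N=3,\\
\ve^{1/(N-1)} & \text{for } N\ge4,
\end{cases}
$$
with $c=c(N,\te,a,L,r_i,m)$.
\end{thm}

\begin{thm}[No additional assumption]\label{thm:none}
For every $N\ge2$,
$$
\rho_e-\rho_i\le c\,\min\{\ve^{1/(N+1)},1\},
$$
with $c=c(N,\te,a,L)$.
\end{thm}

Theorem \ref{thm:one} is \cite[Theorems 1.1 and 1.2]{MP} and Theorem \ref{thm:both} is \cite[Theorem 1.3]{MP}. Theorem \ref{thm:none} implies \cite[Theorem 4.9]{MP} and is slightly stronger. That result bounds only the infimum of $\rho_e-\rho_i$ over all centers, and for $N=2$ it has the exponent $1/(3+2\eta)$, $0<\eta<1$, in place of $1/3$.

The proof in \cite{MP} adapts the method of \cite{MP2,MP3}, which has also been applied to other mixed problems in \cite{JLXZ1,Li}. It starts from an integral identity for a weighted $L^2$-norm of the Hessian of a harmonic function. The identity is derived from a Pohozaev-type formula and several integrations by parts. Another derivation, again by repeated integrations by parts and covering a more general condition on $T$, is given in \cite{JLXZ2}. The weighted norm is then turned into a bound for the oscillation by Hardy-Poincar\'e inequalities in John domains and by interpolation inequalities. When neither (A) nor (B) holds, the weight is too degenerate for these tools, and a separate argument on the parallel sets of $\Om$ is needed.

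We keep the identity of \cite{MP} and the barriers used there to bound the weight from below. The simplification comes from two observations. First, the integrand in the identity is the divergence of a vector field that is tangent to $T$, so that no integral on $T$ ever appears. Second, the Hessian of a harmonic function is harmonic, so that the identity bounds it \emph{pointwise}. Integrating that bound along the axes of the interior cones gives
\begin{equation}\label{master}
\rho_e-\rho_i\le c\int_0^1\min\bigl\{1,\sqrt{\ve/t^{n}}\bigr\}\,dt,
\end{equation}
with $n=N$, $N-1$ and $N+1$ in the three theorems, respectively. Beyond calculus, we only use the divergence theorem in Lipschitz domains and two textbook facts on harmonic functions: the mean value property and the interior gradient estimate.

Integrating an interior bound on derivatives up to the boundary is a classical idea of Hardy and Littlewood \cite{HL}, extended to general domains by Gehring and Martio \cite{GM}. The mean value property already appears in \cite[Lemma 2.6]{MP3} and \cite[Lemma 4.10]{MP}, where it is applied to the function rather than to its Hessian.

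Section \ref{sec:identity} contains the proof of the identity. In Section \ref{sec:HL} we estimate the oscillation of a function from a pointwise bound on its Hessian. In Section \ref{sec:stability} we bound the weight, prove \eqref{master}, and deduce Theorems \ref{thm:one}--\ref{thm:none}.

\section{The fundamental identity}\label{sec:identity}

We shall work with the function
$$
w=\frac{1+|x|^2}{2}-u,
$$
which satisfies
\begin{equation}\label{w}
\De w=0 \ \text{ and } \ |\na w|\le L+1 \ \text{ in } \Om,\qquad w_\nu=w \ \text{ on } T.
\end{equation}
We also set
$$
Y=x_N\na w-w\,e_N,\qquad P=\frac{|\na u|^2-R^2}{2}-u,
$$
where $e_N=(0,\dots,0,1)$. Up to a constant, $P$ is Weinberger's function \cite{We}, while $Y$ is the field denoted by $X^q-X^u$ in \cite{MP}. Since $|\na^2w|^2=|\na^2u|^2-(\De u)^2/N$, the next statement is \cite[Theorem 2.3]{MP}.

\begin{thm}[Fundamental identity]\label{thm:identity}
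For every $R\in\RR$,
\begin{equation}\label{identity}
\int_\Om x_N(-u)\,|\na^2w|^2\,dx=\frac12\int_\Si(R^2-u_\nu^2)\,\lan Y,\nu\ran\,dS_x .
\end{equation}
\end{thm}

\begin{proof}
We apply the divergence theorem to the field
$$
F=u\,\na^2w\,Y+P\,Y .
$$
The matrix $\pa_iY_j=x_Nw_{ij}+(\de_{iN}w_j-\de_{jN}w_i)$ has symmetric part $x_N\na^2w$. As $w$ is harmonic, it follows that
$$
\dv Y=0,\qquad \dv(\na^2w\,Y)=x_N|\na^2w|^2 .
$$
Moreover, $\na P=\na^2u\,\na u-\na u=-\na^2w\,\na u$. Therefore
$$
\dv F=x_N\,u\,|\na^2w|^2+\lan\na^2w\,\na u+\na P,Y\ran=x_N\,u\,|\na^2w|^2 .
$$

On $\Si$ we have $F=\frac12(u_\nu^2-R^2)\,Y$. On $T$ the field $Y$ is tangential, because $\lan Y,\nu\ran=x_N(w_\nu-w)=0$. The function $\lan x,\na w\ran-w$ vanishes on $T$, so its gradient $\na^2w\,x$ is normal to $T$ (as noted in \cite[Proposition 2.4]{GX}). Hence
$$
\lan F,\nu\ran=u\,\lan Y,\na^2w\,x\ran+P\,\lan Y,\nu\ran=0\quad\text{on } T.
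$$

This gives \eqref{identity}, provided that the edge $\La$ contributes nothing. We check this in the usual way (compare \cite[Lemma 2.1]{PT}). Let $\La_s$ be the $s$-neighborhood of $\La$. Take a Lipschitz function $0\le\phi_s\le1$ with $\phi_s=0$ in $\La_s$, $\phi_s=1$ outside $\La_{2s}$, and $|\na\phi_s|\le1/s$. Since $|\La_{2s}|=O(s^2)$ and $F\in L^2(\Om)$,
$$
\int_\Om|F|\,|\na\phi_s|\,dx\le\frac{|\La_{2s}|^{1/2}}{s}\,\|F\|_{L^2(\Om\cap\La_{2s})}\to0\quad\text{as } s\to0 .
$$
As $\dv F\in L^1(\Om)$ and $F$ is bounded on $\Si$, we may apply the divergence theorem to $\phi_sF$ and let $s\to0$.
\end{proof}

On $\Si$ we have $0<w\le1$, and so $|Y|\le L+2$. Thus \eqref{identity} yields
\begin{equation}\label{energy}
\int_\Om x_N(-u)\,|\na^2w|^2\,dx\le\frac{L+2}{2}\,\ve .
\end{equation}

\section{A Hardy-Littlewood-type bound}\label{sec:HL}

Let $0<\te\le\pi/2$ and $a>0$. For a unit vector $\om$, put
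$$
\cC_\om=\{\xi\in\RR^N:\ \lan\xi,\om\ran>|\xi|\cos\te,\ |\xi|<a\}.
$$
The \emph{$(\te,a)$-uniform interior cone condition} of \cite{MP} asks that each $x\in\Ga$ have a unit vector $\om_x$ with
\begin{equation}\label{cone}
y+\cC_{\om_x}\subset\Om\quad\text{for all } y\in\ol\Om\cap B_a(x).
\end{equation}
A bounded domain with this property is Lipschitz (see \cite{Ch}), so the divergence theorem holds in it for fields of class $W^{1,2}$. We write $\de_E(x)$ for the distance from $x$ to a set $E$, and $\osc$ for the difference between maximum and minimum.

The following lemma involves no differential equation.

\begin{lem}[From the Hessian to the oscillation]\label{lem:HL}
Let $\Om\subset B$ be a domain with boundary $\Ga$ that satisfies the $(\te,a)$-uniform interior cone condition. Let $v\in C^2(\Om)\cap C^{0,1}(\ol\Om)$ and suppose that
$$
\de_\Ga\,|\na^2v|\le\psi(\de_\Ga)\quad\text{in }\Om,
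$$
where $\psi:(0,1]\to[0,\infty)$ is non-increasing. If $\zeta$ is the mean value of $\na v$ on $\Om$, then
$$
\osc_{x\in\ol\Om}\,\bigl[v(x)-\lan\zeta,x\ran\bigr]\le c(N,\te,a)\int_0^1\psi(t)\,dt .
$$
\end{lem}

\begin{proof}
In this proof, $c$ stands for various constants depending only on $N,\te,a$. Note that $a\le2$, and set
$$
I=\int_0^1\psi(t)\,dt,\qquad b=\frac a4,\qquad r=\frac b2\,\sin\te .
$$
For each $x\in\Om$ there is a unit vector $\om$ such that
\begin{equation}\label{balls}
B_{t\sin\te}(y+t\om)\subset\Om\quad\text{for all } y\in\Om\cap B_r(x) \text{ and } 0<t\le b .
\end{equation}
Indeed, if $\de_\Ga(x)\ge3a/4$, any $\om$ will do, since $r+2b<3a/4$. Otherwise, $B_r(x)\subset B_a(\bar x)$ for some $\bar x\in\Ga$. We then take $\om=\om_{\bar x}$ and use \eqref{cone}, together with the inclusion $B_{t\sin\te}(t\om)\subset\cC_\om$.

\smallskip
\emph{Step 1: near each point, $v$ is almost affine.}
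Fix $x$ and $\om$ as above. Let $\ell_x$ be the first-order Taylor polynomial of $v$ at $p=x+b\om$, and let $g=v-\ell_x$. By \eqref{balls}, $B_{2r}(p)\subset\Om$. In $B_r(p)$ we thus have $|\na^2v|\le\psi(r)/r\le I/r^2$, and hence $|g|+|\na g|\le cI$.

If $y\in\Om\cap B_r(x)$, then $y+b\om\in B_r(p)$, and Taylor's formula gives
$$
g(y)=g(y+b\om)-b\,\lan\na g(y+b\om),\om\ran+\int_0^b t\,\lan\na^2v(y+t\om)\,\om,\om\ran\,dt .
$$
By \eqref{balls}, the integrand is at most $\psi(t\sin\te)/\sin\te$ in absolute value. Therefore
\begin{equation}\label{local}
|v-\ell_x|\le cI\quad\text{in }\Om\cap B_r(x).
\end{equation}

\smallskip
\emph{Step 2: one affine function works everywhere.}
Take a maximal family of points $x^1,\dots,x^J\in\Om$ with mutual distances at least $r/2$. Then $J\le c$, and the open sets $U_j=\Om\cap B_{r/2}(x^j)$ cover $\Om$.

Suppose that $y\in U_i\cap U_j$. By \eqref{local}, $|\ell_{x^i}-\ell_{x^j}|\le cI$ in $\Om\cap B_{r/2}(y)$. By \eqref{balls} with $t=r/4$, this set contains a ball of radius $(r/4)\sin\te$. Since $\ell_{x^i}-\ell_{x^j}$ is affine, the same bound holds in all of $B$, with a larger $c$.

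As $\Om$ is connected, each $U_j$ is linked to $U_1$ by a chain of at most $J$ of these sets in which consecutive members meet. Hence $\ell=\ell_{x^1}$ satisfies
\begin{equation}\label{global}
|v-\ell|\le cI\quad\text{on }\ol\Om .
\end{equation}

\smallskip
\emph{Step 3: the gradient of $\ell$ is close to $\zeta$.}
By the divergence theorem and \eqref{global},
$$
|\zeta-\na\ell|=\frac1{|\Om|}\left|\int_\Ga(v-\ell)\,\nu\,dS_x\right|\le\frac{|\Ga|}{|\Om|}\,cI .
$$
We have seen that $\Om$ contains a ball of radius $2r$. Also, $|\Ga|\le c$. In fact, for $x\in\Ga$, \eqref{cone} shows that no two points of $\Ga\cap B_{a/2}(x)$ differ by an element of $\cC_{\om_x}$. This set is therefore a graph in the direction $\om_x$ with Lipschitz constant at most $\cot\te$, and at most $c$ such sets cover $\Ga$. Thus $|\zeta-\na\ell|\le cI$, and the lemma follows from \eqref{global}.
\end{proof}

\section{Quantitative stability estimates}\label{sec:stability}

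\subsection{Some bounds for the weight}\label{sec:weight}

Let $x=(x',x_N)\in\Om$. The vertical segment from $x$ to $(x',0)$ stays in $B$ and ends outside $\Om$, so it meets $\Si$. This has two consequences. The first is that
\begin{equation}\label{height}
x_N\ge\de_\Si(x)\quad\text{for } x\in\Om .
\end{equation}
The second is that the projection of $\Om$ on $\{x_N=0\}$ lies in that of $\Si$, and hence in a closed ball of radius $\rho_e$. Since $\Om$ contains a ball of radius $(a/4)\sin\te$ by \eqref{balls}, we get
\begin{equation}\label{radius}
\rho_e\ge\frac a4\,\sin\te .
\end{equation}

We now recall assumption (B) from \cite[Section 4.1]{MP}. A ball $B_{r_i}(y)$ is a \emph{touching ball} at $\ul x\in\ol\Si$ if $|y|^2\le1+r_i^2$ and its closure meets $\ol B_+\setminus\Om$ at $\ul x$ only. Assumption (B) requires a touching ball at every point of $\ol\Si$. It also requires that, if the point $\ul x\in\ol\Si$ nearest to a given $x$ lies on the edge of $\Si$, then
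\begin{equation}\label{y}
y=\ul x+r_i\,\frac{x-\ul x}{|x-\ul x|}
\end{equation}
is the center of a touching ball at $\ul x$. When $x\in\Om$ and $\ul x\in\Si$ this is automatic, because then $y=\ul x-r_i\,\nu(\ul x)$. All we shall use is that, for $x\in\Om$, the point \eqref{y} satisfies $|y|^2\le1+r_i^2$ and $B_{r_i}(y)\cap\Si=\varnothing$.

The next lemma is \cite[Lemma 4.2]{MP}. We use the same barriers, but justify the comparison by Picone's classical identity for the harmonic function $x_N$, instead of an eigenvalue estimate.

\begin{lem}[Growth of $-u$]\label{lem:growth}
In $\Om$ we have $-u\ge\de_\Si^2/2$. If {\rm(B)} holds, we also have $-u\ge r_i\,\de_\Si/2$.
\end{lem}

\begin{proof}
We claim that, if $B_s(y)\cap\Si=\varnothing$ and $|y|^2\le1+s^2$, then
$$
f(x)=u(x)+\frac{s^2-|x-y|^2}{2}\le0\quad\text{for } x\in\Om .
$$
The function $f$ is harmonic, $f\le0$ on $\Si$, and $f_\nu-f=(|y|^2-1-s^2)/2\le0$ on $T$. Its positive part $g$ is Lipschitz and vanishes on $\Si$, so $g/x_N$ is bounded by \eqref{height}. Thus the field $g\,\na f-(g^2/x_N)\,e_N$ belongs to $W^{1,2}(\Om)$ and vanishes on $\Si$. Its divergence is $x_N^2|\na(g/x_N)|^2$, whence
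$$
\int_\Om x_N^2\,\bigl|\na(g/x_N)\bigr|^2dx=\int_T g\,(f_\nu-f)\,dS_x\le0 .
$$
So $g$ is a constant multiple of $x_N$. Since $g$ vanishes on the non-empty set $\Si\cap B_+$, we have $g\equiv0$, as claimed.

Now fix $x\in\Om$ and let $d=\de_\Si(x)$. The choice $y=x$, $s=d$ gives $-u(x)\ge d^2/2$. This also proves the second bound if $d\ge r_i$. If $d<r_i$, we take $s=r_i$ and $y$ as in \eqref{y}, and obtain $-2u(x)\ge r_i^2-(r_i-d)^2\ge r_i\,d$.
\end{proof}

\subsection{The general estimate and its special cases}

All the stability bounds are instances of the following one.

\begin{thm}[General stability]\label{thm:master}
Suppose that $x_N(-u)\ge\ka\,\de_\Ga^{\,k}$ in $\Om$ for some $\ka,k>0$. Then \eqref{master} holds with $n=N+k-2$ and $c=c(N,\te,a,L,\ka,k)$.
\end{thm}

\begin{proof}
Fix $x\in\Om$, and let $d=\de_\Ga(x)$ and $D=B_{d/2}(x)$. In $D$ the weight in \eqref{energy} is at least $\ka\,(d/2)^k$. The entries of $\na^2w$ are harmonic, so the mean value property, the Cauchy-Schwarz inequality and \eqref{energy} give
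$$
|\na^2w(x)|^2\le\frac1{|D|}\int_D|\na^2w|^2\,dy\le\frac{c\,\ve}{d^{N+k}} .
$$
By \eqref{w}, the first derivatives of $w$ are harmonic and bounded by $L+1$. The interior gradient estimate \cite[Theorem 2.10]{GT} then gives $|\na^2w(x)|\le c(N)\,(L+1)/d$. Altogether,
$$
\de_\Ga\,|\na^2w|\le\psi(\de_\Ga)\quad\text{in }\Om,\qquad\text{where }\ \psi(t)=c\,\min\bigl\{1,\sqrt{\ve/t^{n}}\bigr\}.
$$

By the divergence theorem, the mean value of $\na w=x-\na u$ on $\Om$ is the point $z$ in \eqref{center}. On $\ol\Si$, where $u=0$, we have
$$
w(x)-\lan z,x\ran=\frac{|x-z|^2}{2}+\frac{1-|z|^2}{2}.
$$
Therefore Lemma \ref{lem:HL}, applied to $v=w$, yields
$$
\rho_e\,(\rho_e-\rho_i)\le\rho_e^2-\rho_i^2=2\osc_{x\in\ol\Si}\,\bigl[w(x)-\lan z,x\ran\bigr]\le c\int_0^1\psi(t)\,dt .
$$
We conclude by \eqref{radius}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:one}--\ref{thm:none}]
Since $\de_\Si\ge\de_\Ga$, Lemma \ref{lem:growth} and \eqref{height} show that Theorem \ref{thm:master} applies with the following parameters:
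$$
\begin{array}{c|cccc}
\text{assumptions} & \text{(A)} & \text{(B)} & \text{(A) and (B)} & \text{none}\\ \hline
\ka & m/2 & r_i/2 & m\,r_i/2 & 1/2\\
k & 2 & 2 & 1 & 3\\
n & N & N & N-1 & N+1
\end{array}
$$
The integral in \eqref{master} vanishes for $\ve=0$ and never exceeds $1$. It thus suffices to treat the case $0<\ve<1$, in which the integral equals
$$
\ve^{1/n}+\ve^{1/2}\int_{\ve^{1/n}}^1t^{-n/2}\,dt\le
\begin{cases}
2\,\ve^{1/2} & \text{if } n=1,\\[2pt]
\ve^{1/2}\bigl[1+\log(\ve^{-1/2})\bigr] & \text{if } n=2,\\[2pt]
\dfrac{n}{n-2}\,\ve^{1/n} & \text{if } n\ge3 .
\end{cases}
$$
These are the stated rates.
\end{proof}

\begin{rem}[Rigidity]
Suppose that $T\ne\varnothing$ and that the right-hand side of \eqref{identity} is non-positive for some $R$. Since $x_N(-u)>0$ in $\Om$, the function $w$ is affine, and the condition $w_\nu=w$ on $T$ forces $w=\lan z,x\ran$. Hence $2u=|x-z|^2-(|z|^2-1)$, and $\Si$ lies on the sphere with center $z$ and radius $\sqrt{|z|^2-1}$, which is orthogonal to $S$. This recovers the symmetry proved in \cite{GX,MP}.
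\end{rem}

\end{document}
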